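\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exm}[thrm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\U}[1]{\mathcal U(#1)}
\newcommand{\F}{\mathbb F}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\lambda}

\begin{document}

\title{A short proof of the globalization theorem for partial cohomology of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
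Let a group $G$ act partially and unitally on a direct product $\A$ of commutative indecomposable rings. Dokuchaev, Khrypchenko and Sim\'on proved that every partial $n$-cocycle with values in $\A$ has a globalization, which is unique up to a coboundary. We deduce both assertions from one elementary lemma: the kernel of the restriction from global to partial cochains is an exact complex. For countable $G$ the proof applies to every commutative unital ring, and an example shows that this is not so for any uncountable $G$.
\end{abstract}

\maketitle

\section*{Introduction}

An action of a group on a ring induces a partial action on each ideal, and the globalization problem asks which partial actions arise in this way. Early work on the problem includes \cite{Abadie,KL}, and for unital rings it was solved by M.~Dokuchaev and R.~Exel \cite{DE}. The same question makes sense for the twisted partial actions introduced in \cite{E0}. In \cite{DES} it was answered positively for unital twisted partial actions on direct products of indecomposable rings, called blocks. When the ring is commutative, the twisting is a $2$-cocycle in the partial cohomology theory of \cite{DK}.

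M.~Dokuchaev, M.~Khrypchenko and J.~J.~Sim\'on treated cocycles of all degrees in \cite[Theorems~4.3 and~5.3, Corollary~5.4]{DKS}. Let $\af$ be a unital partial action of an arbitrary group $G$ on a possibly infinite product $\A$ of commutative blocks, and let $(\bt,\B)$ be its enveloping action. They proved that every partial $n$-cocycle is the restriction of a usual $n$-cocycle with values in the unit group of the multiplier ring $\M(\B)$, that globalizations of cohomologous cocycles are cohomologous, and hence that $H^n(G,\A)\cong H^n(G,\U{\M(\B)})$. Their proof rests on an extendibility criterion, a reduction to transitive actions, and a long recursive computation with a transversal of the stabilizer of a block. Uniqueness requires a further argument.

The same technique was applied in \cite{DKS2} to the additive partial cohomology of Alvares, Alves and Redondo. For that theory E.~Jerez \cite{Jerez} constructed a spectral sequence relating partial and usual cohomology, which collapses when $G$ is countable. One may also regard the theorem of \cite{DKS} as a case of the invariance of groupoid cohomology under equivalence (see \cite{DI} for ample groupoids). To prove it in that way, one has to translate both complexes into groupoid terms and then construct a retraction and a homotopy.

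The aim of this note is to give a short direct proof. We show that a global cocycle with trivial restriction is the coboundary of a cochain with trivial restriction. In degree $n+1$ this gives the existence of a globalization, and in degree $n$ it gives the uniqueness. The only computation with cocycles is a comparison of one instance of the cocycle identity with the formula for a coboundary. Orbits, stabilizers, transversals and groupoids do not appear, and no result of \cite{DKS} or of homological algebra is used. Two classical ideas lie behind the argument. One is the contraction of a \v Cech complex by a partition of unity \cite[\S8]{BT}. The other is to improve a cocycle one variable at a time, as in the normalization theorem of Eilenberg and Mac~Lane \cite{EM}.

Section~\ref{sec-background} fixes the definitions. In Section~\ref{sec-restriction} we introduce the restriction map and the partition of unity, and Section~\ref{sec-kernel} contains the key Lemma~\ref{key}. The results of \cite{DKS} follow in Sections~\ref{sec-existence} and~\ref{sec-uniqueness} as Theorems~\ref{existence} and~\ref{uniqueness} and Corollary~\ref{isomorphism}. The proof also covers all commutative unital rings when $G$ is countable, a case which is a close relative of Jerez's result. Section~\ref{sec-example}, which is not needed for the proof, gives a non-globalizable partial cocycle for each uncountable group.

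\section{Background on enveloping actions and partial cohomology}\label{sec-background}

Throughout, $G$ is a group with identity $1$ and $\A$ is a commutative unital ring. The unit group of a unital ring $\R$ is denoted by $\U\R$. A \emph{block} is a non-zero commutative unital ring whose only idempotents are $0$ and the identity.

\begin{defn}[see \cite{DE}]
A \emph{unital partial action} $\af$ of $G$ on $\A$ consists of ideals $\D_g=1_g\A$, where $1_g$ is an idempotent, and ring isomorphisms $\af_g:\D_{g^{-1}}\to\D_g$, $g\in G$, such that $\af_1=\mathrm{id}_\A$ and $\af_{gh}$ extends $\af_g\circ\af_h$. An \emph{enveloping action} of $\af$ is an action $\bt$ of $G$ on a ring $\B$, containing $\A$ as an ideal, such that
\[
 \B=\sum_{g\in G}\bt_g(\A),\qquad \D_g=\A\cap\bt_g(\A),\qquad \af_g=\bt_g|_{\D_{g^{-1}}}.
\]
\end{defn}

Every unital partial action has an enveloping action, unique up to an isomorphism \cite[Theorem~4.5]{DE}. We fix $\af$ and $(\bt,\B)$ and put $e_g=\bt_g(1_\A)$. Being the identity of an ideal, $e_g$ is central in $\B$, and $\bt_g(\A)=e_g\B$. Hence $\B$ is commutative and has local units, and
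\begin{equation}\label{af-via-bt}
 \bt_g(e_h)=e_{gh},\qquad 1_g=e_1e_g,\qquad \af_g(1_{g^{-1}}a)=e_1\bt_g(a)\quad(a\in\A).
\end{equation}

A \emph{multiplier} of $\B$ is a pair $(R,L)$ of endomorphisms of $\B$, as a left and as a right module respectively, with $(aR)b=a(Lb)$. In our case $L(ab)=b(La)=(bR)a=(ab)R$ and $\B^2=\B$, so $R=L$. Thus the multiplier ring $\M=\M(\B)$ is the ring of $\B$-module endomorphisms of $\B$. It is commutative, since $LL'(ab)=(La)(L'b)=L'L(ab)$, and it contains $\B$ as an ideal. The action $\bt$ extends to $\M$ by $m\mapsto\bt_g\circ m\circ\bt_g^{-1}$, and we keep the letter $\bt$ for the extension. As $\B=\sum_ge_g\B$,
\begin{equation}\label{separation}
 m\in\M\ \text{ and }\ e_gm=0\text{ for all }g\in G\quad\Longrightarrow\quad m=0.
\end{equation}

For $\x=(x_1,\dots,x_n)\in G^n$, $n\ge0$, put
\[
 1_\x=1_\A1_{x_1}1_{x_1x_2}\cdots1_{x_1\cdots x_n}=e_1e_{x_1}e_{x_1x_2}\cdots e_{x_1\cdots x_n}.
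\]
Here $G^0$ consists of the empty tuple, and an empty product equals the identity.

\begin{defn}[see \cite{DK}]
The group $C^n(G,\A)$ of \emph{partial $n$-cochains} consists of the functions $w$ on $G^n$ with $w(\x)\in\U{1_\x\A}$, under pointwise multiplication. The \emph{coboundary} of $w$ is
\begin{align*}
 (\dl w)(x_1,\dots,x_{n+1})&=\af_{x_1}\bigl(1_{x_1^{-1}}w(x_2,\dots,x_{n+1})\bigr)\\
 &\quad\cdot\prod_{j=1}^nw(x_1,\dots,x_jx_{j+1},\dots,x_{n+1})^{(-1)^j}\cdot w(x_1,\dots,x_n)^{(-1)^{n+1}},
\end{align*}
each inverse being taken in the corresponding ideal. The groups of cocycles and of cohomology of this complex are denoted by $Z^n(G,\A)$ and $H^n(G,\A)$.
\end{defn}

We write $C^n$ for the group of all functions $u:G^n\to\U\M$. The usual coboundary $\dl:C^n\to C^{n+1}$ is given by the same formula with first factor $\bt_{x_1}(u(x_2,\dots,x_{n+1}))$. Its cocycles form the group $Z^n$, and its cohomology is $H^n(G,\U\M)$.

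\section{The restriction map and partitions of the multiplier ring}\label{sec-restriction}

Define the \emph{restriction} $\rho:C^n\to C^n(G,\A)$ by
\[
 (\rho u)(\x)=1_\x u(\x).
\]

\begin{defn}[see {\cite[Definition~2.2]{DKS}}]
A \emph{globalization} of $w\in Z^n(G,\A)$ is a cocycle $u\in Z^n$ such that $\rho u=w$.
\end{defn}

\begin{lem}\label{rho}
The map $\rho$ is a surjective homomorphism, and $\dl\rho=\rho\dl$.
\end{lem}
\begin{proof}
Clearly $\rho$ is a homomorphism. If $w\in C^n(G,\A)$, then $u(\x)=w(\x)+1-1_\x$ is a unit of $\M$, and $\rho u=w$.

Let $u\in C^n$ and $\x\in G^{n+1}$. By \eqref{af-via-bt}, the first factor of $(\dl\rho u)(\x)$ equals $1_\x\bt_{x_1}(u(x_2,\dots,x_{n+1}))$. Every other factor has the form $1_\y u(\y)^{\pm1}$ with $1_\x1_\y=1_\x$. Hence $(\dl\rho u)(\x)=1_\x(\dl u)(\x)$.
\end{proof}

\begin{defn}
A \emph{partition} of $\M$ is a family $\{p_i\}_{i\in I}$ of orthogonal idempotents of $\B$, together with elements $t_i\in G$, such that $p_i=p_ie_{t_i}$ for all $i$ and the homomorphism $\M\to\prod_ip_i\M$, $m\mapsto(p_im)_i$, is bijective.
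\end{defn}

The hypotheses on $\A$ and $G$ are used only in the following fact. For a transitive action on a product of blocks it is contained in \cite[Proposition~5.2]{DKS}.

\begin{prop}\label{partition}
If $\A$ is a direct product of blocks, or if $G$ is countable, then $\M$ has a partition.
\end{prop}
\begin{proof}
We first find orthogonal idempotents $p_i=p_ie_{t_i}$ such that
\begin{equation}\label{local}
 e_g\B\to\prod_ip_ie_g\B,\quad b\mapsto(p_ib)_i,\quad\text{is bijective for every }g\in G.
\end{equation}

Let $\A=\prod_\lb\A_\lb$ be a product of blocks. Take for $\{p_i\}$ the set of all idempotents $\bt_t(1_{\A_\lb})$, $t\in G$, listed without repetitions. If $p_i=\bt_t(1_{\A_\lb})$, then $p_i=p_ie_t$ and $p_i\B\cong\A_\lb$ is a block. Thus $p_ip_j\in\{0,p_i\}\cap\{0,p_j\}=\{0\}$ for $i\ne j$. If $p_ie_1\ne0$, then $p_i1_{\A_\mu}\ne0$ for some $\mu$, so $p_i=1_{\A_\mu}$. Therefore \eqref{local} for $g=1$ is the given decomposition of $\A$. Since $\bt_g$ permutes the $p_i$, it holds for all $g$.

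If $G=\{t_1,t_2,\dots\}$ is countable, take $p_i=e_{t_i}\prod_{j<i}(1-e_{t_j})$. These idempotents are orthogonal, $p_ie_{t_k}=0$ for $i>k$, and $e_{t_k}=\sum_{i\le k}p_ie_{t_k}$. This gives \eqref{local}.

Now let $m\in\M$ satisfy $p_im=0$ for all $i$. Then $e_gm=0$ for all $g$ by \eqref{local}, and $m=0$ by \eqref{separation}. This proves injectivity. For surjectivity, let $m_i\in p_i\M$ be given. For each $b\in\B$ there is $c\in\B$ with $p_ic=m_ib$ for all $i$. Indeed, this follows from \eqref{local} when $b\in e_g\B$, and by additivity in general. By injectivity $c$ is unique, so $b\mapsto c$ is a $\B$-linear map $m\in\M$, and $p_im=m_i$ for all $i$.
\end{proof}

\section{The kernel of the restriction}\label{sec-kernel}

In this section $\{p_i\}$, $\{t_i\}$ is a partition of $\M$. Given an idempotent $f\in\M$, we say that $m\in\U\M$ is \emph{trivial on $f$} if $fm=f$. Such elements form a subgroup of $\U\M$. If $m$ is trivial on $f$, then it is trivial on $ff'$ for every idempotent $f'$, and $\bt_g(m)$ is trivial on $\bt_g(f)$. Moreover, $m$ is trivial on $f$ as soon as it is trivial on every $p_if$.

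For $\x\in G^n$ and $0\le k\le n+1$, delete the first $k$ factors of $e_1e_{x_1}\cdots e_{x_1\cdots x_n}$ to obtain
\[
 \e_k(\x)=\prod_{j=k}^ne_{x_1\cdots x_j},
\]
and consider the subgroup
\[
 K^n_k=\{u\in C^n\mid u(\x)\text{ is trivial on }\e_k(\x)\text{ for all }\x\in G^n\}.
\]
Since $\e_0(\x)=1_\x$ and $\e_{n+1}(\x)=1$, we have
\[
 \ker\rho=K^n_0\supseteq K^n_1\supseteq\dots\supseteq K^n_{n+1}=\{1\}.
\]

\begin{lem}\label{key}
Let $u\in Z^n\cap\ker\rho$. If $n=0$, then $u=1$. If $n>0$, then $u=\dl v$ for some $v\in C^{n-1}\cap\ker\rho$.
\end{lem}
\begin{proof}
If $n=0$, then $u$ is $\bt$-invariant and $e_1(u-1)=0$. So $e_g(u-1)=0$ for all $g$, and $u=1$ by \eqref{separation}.

Let $n>0$ and $0\le k\le n$. It suffices to move any cocycle $u\in K^n_k$ into $K^n_{k+1}$ by multiplying it by the coboundary of an element of $K^{n-1}_0$. For then the steps $k=0,\dots,n$ turn the given cocycle into $1$.

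For $t\in G$ and $\y=(y_1,\dots,y_{n-1})$ put
\[
 u_t(\y)=u\bigl(y_1,\dots,y_{n-1},(y_1\cdots y_{n-1})^{-1}t\bigr).
\]
The entries of the last tuple have product $t$, so $u\in K^n_k$ gives
\begin{equation}\label{u_t-trivial}
 u_t(\y)\text{ is trivial on }\e_k(\y)e_t.
\end{equation}
Using the partition, define $v\in C^{n-1}$ by
\begin{equation}\label{v-def}
 p_iv(\y)=p_iu_{t_i}(\y)\quad\text{for all }i.
\end{equation}
As $p_i=p_ie_{t_i}$, it follows from \eqref{u_t-trivial} that $v(\y)$ is trivial on every $p_i\e_k(\y)$. Hence $v\in K^{n-1}_k\subseteq K^{n-1}_0$.

Fix $\x\in G^n$ and $i\in I$, and write $\x'=(x_2,\dots,x_n)$, $t=t_i$ and $s=x_1^{-1}t$. The cocycle identity for $u$ at $(x_1,\dots,x_n,(x_1\cdots x_n)^{-1}t)$ and the definition of $\dl v$ read
\begin{align*}
 u(\x)^{(-1)^n}&=\bt_{x_1}(u_s(\x'))\prod_{j=1}^{n-1}u_t(x_1,\dots,x_jx_{j+1},\dots,x_n)^{(-1)^j}\cdot u_t(x_1,\dots,x_{n-1})^{(-1)^n},\\
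 (\dl v)(\x)&=\bt_{x_1}(v(\x'))\prod_{j=1}^{n-1}v(x_1,\dots,x_jx_{j+1},\dots,x_n)^{(-1)^j}\cdot v(x_1,\dots,x_{n-1})^{(-1)^n}.
\end{align*}
Divide the first equality by the second and multiply by $p_i$. By \eqref{v-def} all factors except the first ones cancel, leaving
\[
 p_i\,u(\x)^{(-1)^n}(\dl v)(\x)^{-1}=p_i\,\bt_{x_1}\bigl(u_s(\x')v(\x')^{-1}\bigr).
\]
Both $u_s(\x')$ and $v(\x')$ are trivial on $\e_k(\x')e_s$, and $\bt_{x_1}$ maps this idempotent to $\e_{k+1}(\x)e_t$. Therefore $u(\x)^{(-1)^n}(\dl v)(\x)^{-1}$ is trivial on $p_i\e_{k+1}(\x)e_t=p_i\e_{k+1}(\x)$. Since $i$ and $\x$ are arbitrary, $u^{(-1)^n}(\dl v)^{-1}\in K^n_{k+1}$. Equivalently, $u\cdot\dl\bigl(v^{(-1)^{n+1}}\bigr)\in K^n_{k+1}$, as required.
\end{proof}

\section{Existence of a globalization}\label{sec-existence}

We can now extend a partial cocycle in an arbitrary way and correct the error.

\begin{thrm}\label{existence}
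Let $\af$ be a unital partial action of a group $G$ on a commutative unital ring $\A$. Suppose that $\A$ is a (possibly infinite) direct product of blocks, or that $G$ is countable. Then every $w\in Z^n(G,\A)$, $n\ge0$, has a globalization.
\end{thrm}
\begin{proof}
By Lemma~\ref{rho} there is $u_0\in C^n$ with $\rho u_0=w$, and $\rho\dl u_0=\dl w$ is the identity cochain. Thus $\dl u_0\in Z^{n+1}\cap\ker\rho$. By Proposition~\ref{partition} and Lemma~\ref{key}, $\dl u_0=\dl v$ for some $v\in C^n\cap\ker\rho$. Then $u=u_0v^{-1}$ is a cocycle and $\rho u=w$.
\end{proof}

\section{Uniqueness of a globalization}\label{sec-uniqueness}

The same lemma, applied one degree lower, compares two globalizations.

\begin{thrm}\label{uniqueness}
Under the hypotheses of Theorem~\ref{existence}, let $u_1,u_2$ be globalizations of cohomologous cocycles $w_1,w_2\in Z^n(G,\A)$. Then $u_1$ and $u_2$ are cohomologous. In particular, a globalization is unique up to a coboundary if $n>0$, and unique if $n=0$.
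\end{thrm}
\begin{proof}
If $n=0$, then $w_1=w_2$, so $u_2u_1^{-1}\in Z^0\cap\ker\rho$ equals $1$ by Lemma~\ref{key}. If $n>0$, write $w_2=w_1\,\dl\xi$ and choose $\eta\in C^{n-1}$ with $\rho\eta=\xi$. By Lemma~\ref{rho} the cocycle $u_2u_1^{-1}(\dl\eta)^{-1}$ lies in $\ker\rho$, so by Lemma~\ref{key} it equals $\dl v$ for some $v$. Hence $u_2=u_1\,\dl(\eta v)$.
\end{proof}

\begin{cor}\label{isomorphism}
Under the hypotheses of Theorem~\ref{existence}, the restriction induces an isomorphism $H^n(G,\U{\M(\B)})\cong H^n(G,\A)$ for every $n\ge0$.
\end{cor}
\begin{proof}
The induced homomorphism is well defined by Lemma~\ref{rho}, surjective by Theorem~\ref{existence} and injective by Theorem~\ref{uniqueness}.
\end{proof}

\section{Example}\label{sec-example}

We show that for uncountable $G$ some hypothesis on $\A$ is necessary. The cocycle below is modelled on the transition functions of the tautological line bundle over a projective space.

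Let $\R$ be the ring of those functions $\F_3^G\to\F_3$ which depend on finitely many coordinates. It is generated by the coordinate functions $z_g$, which satisfy $z_g^3=z_g$, and $G$ acts on it by $\bt_g(z_h)=z_{gh}$. Let $\R_+$ be the subring of even functions, i.e.\ those with $r(-a)=r(a)$, and put
\[
 e_g=z_g^2,\qquad \A=e_1\R_+,\qquad \B=\sum_{g\in G}e_g\R_+.
\]
Restricting $\bt$ to $\A$, we obtain a unital partial action with $1_g=e_1e_g$ and with enveloping action $(\bt,\B)$.

\begin{exm}\label{counterexample}
The formula $w(g)=z_1z_g$ defines a cocycle $w\in Z^1(G,\A)$. If $G$ is uncountable, then $w$ has no globalization.
\end{exm}
\begin{proof}
We have $w(g)\in1_g\A$ and $w(g)^2=1_g$, so $w$ is a partial cochain. It is a cocycle, because
\[
 (\dl w)(g,h)=e_1z_gz_{gh}\cdot z_1z_{gh}\cdot z_1z_g=e_1e_ge_{gh}.
\]

Suppose that $u$ is a globalization of $w$, and put $b_g=e_gu(g)\in\R_+$. Since $b_g$ is invertible in $e_g\B$, it does not vanish at any point where $z_g\ne0$. Multiplying the identity $u(h)=u(g)\bt_g(u(g^{-1}h))$ by $e_ge_h=\bt_g(1_{g^{-1}h})$, we get
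\begin{equation}\label{b_g-b_h}
 e_gb_h=b_g\,\bt_g(w(g^{-1}h))=z_gz_hb_g.
\end{equation}

Each $b_g$ depends only on the coordinates in some finite set $F_g\subseteq G$. Take a countably infinite set $J\subseteq G$, an element $h$ outside the countable set $J\cup\bigcup_{g\in J}F_g$, and then an element $g\in J\setminus F_h$. Thus $g\ne h$, $g\notin F_h$ and $h\notin F_g$. Let $\chi_g,\chi_h\in\F_3^G$ be the characteristic functions of $\{g\}$ and $\{h\}$. Evaluating \eqref{b_g-b_h} at the two points $\pm\chi_g+\chi_h$, we obtain
\[
 b_h(\chi_h)=\pm b_g(\pm\chi_g)=\pm b_g(\chi_g)
\]
for both choices of the sign. Hence $b_g(\chi_g)=0$, a contradiction.
\end{proof}

Together with Theorem~\ref{existence}, this shows that $G$ is countable if and only if all partial cocycles of all its unital partial actions on commutative unital rings are globalizable.

\end{document}
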